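\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The critical dimension for discrete time crystals under dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarides and Moessner argued that natural couplings to an environment destroy
the discrete time crystal (DTC) of disordered spin chains, and asked what
happens in higher dimensions. We answer this for dephasing. For any bounded
finite-range drive, any initial state and any nonzero dephasing rate, we prove
that in one and two dimensions the oscillations of every local observable die
out in time average, with the thermodynamic limit taken first. In any dimension
$d$, the oscillations surviving in a box of side $L$ have total power
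$O(L^{d-2}\ln L)$, which excludes both bulk and surface DTCs. The restriction to
$d\le2$ in the first statement is sharp: we construct a three-dimensional drive
under which a local observable doubles the period forever, although every spin
is dephased.
\end{abstract}

\maketitle

\section{Introduction}

A periodically driven many-body system can respond at a multiple of the driving
period. In isolated disordered chains this behaviour defines a phase of matter,
the $\pi$-spin glass or discrete time crystal (DTC)~\cite{Khemani,Else}. No
experiment is isolated, so one needs to know how much of the phenomenon survives
contact with an environment.

Lazarides and Moessner~\cite{LM} studied this question for a binary Ising drive
in one dimension. From the structure of its Floquet states, and from simulations
of short chains, they concluded that dephasing destroys the DTC, as does a
thermal bath. They left open the role of dimensionality and the extent to which
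the lifetime can be prolonged.

Later work showed that environments which remove entropy can be helpful. Cooling
can support subharmonic order in two dimensions~\cite{LRPM}, as can measurement
with feedback~\cite{McGinley}. The fault-tolerant automata of Toom and G\'acs
yield stochastic DTCs in every dimension~\cite{Machado}. Dephasing removes no
entropy, and its damaging effect has been studied in particular
models~\cite{LM,Vu}. Recent general no-go results concern finite-dimensional
systems~\cite{Menczel}, or stationary states of undriven systems with detailed
balance~\cite{Ogami}.

The infinite driven lattice poses a different problem. A finite dephased system
stops evolving because its entropy saturates. But a spin aligned with the
dephasing axis stays pure for as long as it is left alone, and can later absorb
entropy from other spins~\cite{BGH}. An infinite lattice holds an unlimited
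supply of such spins. Whether they can keep part of the system oscillating
depends on how fast entropy can be carried to them, and hence on the dimension.

We obtain two main results. The first, Theorem~\ref{thm:nogo}, bounds the
oscillations in any region, uniformly in the system size and the initial state,
and assumes only that the drive is bounded and local. It turns the dephasing
result of Ref.~\cite{LM} into a theorem that needs no disorder, symmetry or
localisation. It also extends that result to every local observable in two
dimensions, and to bulk and surface order in all dimensions. The second,
Theorem~\ref{thm:go}, shows that a local subharmonic response can last forever
in three dimensions. Together they show that \emph{a dephased spin lattice can
sustain a local subharmonic response if and only if $d\ge3$}. We also prove that
the dependence of the lifetime on the pulse length found in Ref.~\cite{LM} is a
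general upper bound. We do not treat finite-temperature baths.

The link between dephasing, entropy growth and Pinsker's inequality was used for
finite quantum circuits by Ben-Or, Gottesman and Hassidim~\cite{BGH}. Comparing
the entropy produced in a box with the flux through its boundary is the method
of Holley and Stroock~\cite{HS}, which Jahnel and K\"oppl~\cite{JK} used to
exclude periodic behaviour in classical reversible systems in $d\le2$. Here the
flux is carried by an arbitrary coherent drive that produces no entropy itself,
and the main new step is to control it by the dephasing alone.

Section~\ref{sec:model} defines the model and the measure of oscillation.
Section~\ref{sec:nogo} proves the upper bounds, and Sec.~\ref{sec:go} constructs
the three-dimensional example. We end with open questions. Three appendices
contain the technical estimates.

\section{Discrete time crystals: Dephased evolution}
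\label{sec:model}

\subsection{Model}

We place spins-1/2 on a finite set $V\subset\mathbb Z^d$ and measure distances
in the maximum norm. We write $Z_j$ for the Pauli matrix along the dephasing
axis of spin $j$. The density matrix obeys
\begin{equation}
\partial_t\rho=-i[H(t),\rho]+\gamma\sum_j(Z_j\rho Z_j-\rho)
+\sum_P\gamma_P(P\rho P-\rho),\qquad H(t)=\sum_Ph_P(t)P ,
\label{eq:model}
\end{equation}
with $\gamma>0$. Here $P$ runs over Pauli strings whose support has diameter at
most $r\ge1$. The $h_P(t)$ are real and piecewise continuous, the constant rates
$\gamma_P\ge0$ may all vanish, and
\begin{equation}
\sum_{P:\,j\in\operatorname{supp}P}\bigl(|h_P(t)|+\gamma_P\bigr)\le J
\qquad\text{for all }j,t.
\label{eq:bounded}
\end{equation}

Any nontrivial set of Hermitian single-spin Lindblad operators, repeated on
every site, takes this form after a rotation of the spin axes. In particular,
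Eq.~\eqref{eq:model} includes both dephasing models of Ref.~\cite{LM}, with
arbitrary interactions and bounded disorder. At fixed time, local expectation
values converge as $V$ increases to an infinite lattice~\cite{NVZ}. Bounds that
are uniform in $V$ therefore hold for the infinite system.

\subsection{Oscillation power}

For a drive of period $T$ and an observable $O$, define
\begin{equation}
A_t(O)=\frac1t\int_0^t\bigl|\av O(u+T)-\av O(u)\bigr|^2\,du .
\end{equation}
Any response that is asymptotically periodic, but not with period $T$, has
$\liminf_{t\to\infty}A_t(O)>0$. Stroboscopic signals are detected too. For local
$O$ the derivative of $\av O$ is bounded, so a difference $\delta$ between
$\av O(nT+T)$ and $\av O(nT)$ contributes at least a constant times $|\delta|^3$
to the integral over that period.

\section{The long-time limit and the entropy budget}
\label{sec:nogo}

In this section $C$ denotes constants that depend only on $d,r,J,\gamma$ and
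$T$.

\begin{theorem}
\label{thm:nogo}
For each site $j$ let $O_j$ be an observable with $\|O_j\|\le1$, supported
within distance $r$ of $j$. For every initial state, every $t\ge T$ and all
integers $1\le L\le N$,
\begin{equation}
\sum_{|j|<L}A_t(O_j)\le C\left[\frac{N^d}{t}
+\Biggl(\sum_{n=L}^N\frac1{n^{d-1}\ln(n+1)}\Biggr)^{-1}\right].
\label{eq:main}
\end{equation}
\end{theorem}

Every local observable is covered, since we may move the origin and increase
$r$. Take $L=1$, with $N\simeq\sqrt{t\ln t}$ in one dimension and
$N\simeq t^{1/4}$ in two. For large $t$ this gives
\begin{equation}
A_t(O_j)\le C\sqrt{\frac{\ln t}{t}}\quad(d=1),\qquad
A_t(O_j)\le\frac{C}{\ln\ln t}\quad(d=2).
\label{eq:lowd}
\end{equation}
Thus no subharmonic response persists, even at an edge or a specially designed
defect. In any dimension, the choice $N=2L$ gives
\begin{equation}
\limsup_{t\to\infty}\sum_{|j|<L}A_t(O_j)\le CL^{d-2}\ln(L+1).
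\label{eq:capacity}
\end{equation}
A bulk DTC would make the left side of order $L^d$, and a DTC on a surface would
make it of order $L^{d-1}$. Both are excluded.

To prove the theorem we first show that oscillations produce entropy, and then
bound the rate at which it can leave a box. We may assume that $\rho$ is
positive definite, by mixing in an arbitrarily small amount of the stationary
fully mixed state.

\subsection{The entropy cost of oscillations}

Let $S$ be the von Neumann entropy and $D$ the relative entropy. For a state
$\omega$ on a region containing $j$, put
\begin{equation}
s_j(\omega)=D(\omega\|Z_j\omega Z_j)=\tr[(\omega-Z_j\omega Z_j)\ln\omega].
\end{equation}
Dephasing of spin $j$ raises $S(\omega)$ at the rate $\gamma s_j(\omega)$. By
monotonicity of the relative entropy, $s_j$ cannot increase when other spins are
traced out or dephased. If an observable $Q$ anticommutes with $Z_j$, then
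$\tr\omega Q=\frac12\tr[(\omega-Z_j\omega Z_j)Q]$, and Pinsker's inequality
gives
\begin{equation}
|\tr\omega Q|^2\le\tfrac12\|Q\|^2s_j(\omega).
\label{eq:pinsker}
\end{equation}

\begin{lemma}
\label{lem:cost}
Let $O$ be one of the $O_j$, with support $X$. Let $\rho_B$ be the reduced state
on a region $B$ containing all sites of $V$ within distance $r$ of $X$. Then
\[
tA_t(O)\le C\Bigl(1+\int_0^{t+T}\sum_{j\in X}s_j(\rho_B(u))\,du\Bigr).
\]
\end{lemma}

\begin{proof}
It suffices to treat a Pauli string $Q$ on $X$. If $Q$ anticommutes with some
$Z_j$, apply Eq.~\eqref{eq:pinsker}. Otherwise $Q$ is a product of $Z$'s, and
$x=\av Q$ obeys
\[
\dot x=f-\kappa x,\qquad f=\sum_Ph_P\av{i[P,Q]},
\]
with a constant $0\le\kappa\le2J|X|$. Every nonzero $i[P,Q]$ anticommutes with
some $Z_j$, $j\in X$, so $f^2\le C\sum_{j\in X}s_j(\rho_B)$. Since
$f^2\ge\dot x^2+\kappa\,\partial_t(x^2)$, we have
$\int\dot x^2\le\kappa+\int f^2$. Finally, the Cauchy--Schwarz inequality gives
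$tA_t(Q)\le T^2\int_0^{t+T}\dot x^2$.
\end{proof}

Equation~\eqref{eq:pinsker} already limits the bulk lifetime. Take $\gamma_P=0$,
and let $m_j=\av{Z_j}$ and $b=\max_j\int_0^T\|[H(u),Z_j]\|^2du$. Then
$\dot m_j^2\le\frac12\|[H,Z_j]\|^2s_j(\rho)$, while
$\gamma\int_0^\infty\sum_js_j(\rho)\le|V|\ln2$. Applying the Cauchy--Schwarz
inequality in each period yields
\begin{equation}
\frac1{|V|}\sum_j\sum_{n\ge0}\bigl|m_j(nT+T)-m_j(nT)\bigr|^2
\le\frac{b\ln2}{2\gamma}.
\label{eq:lifetime}
\end{equation}
Suppose the spins are flipped by a uniform $\pi$ pulse of duration $T_z$, and
the interactions commute with the $Z_j$. Then $b=\pi^2/T_z$, so a signal of
order one lasts $O(1/\gamma T_z)$ periods. This is the scaling found in
Ref.~\cite{LM}, and no such interactions can improve it in any dimension. For
free spins, whose amplitude falls by about $e^{-\gamma T_z}$ per
flip~\cite{LM}, the left side is asymptotic to $2/\gamma T_z$ as
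$\gamma T_z\to0$. The bound is then sharp within a factor of two.

\subsection{Entropy flux through a boundary}

The rate at which a local Hamiltonian term changes the entropy of a region is
known to be bounded independently of the size of the region~\cite{VMV}. We need
a bound that also vanishes with the local entropy production. The following is
proved in Appendix~\ref{app:flux}.

\begin{lemma}
\label{lem:flux}
Let $\omega,\tau$ be positive definite states with $\omega\le c\tau$. Let $Z,P$
be anticommuting Hermitian unitaries with $[Z,\tau]=0$, and put
$s=D(\omega\|Z\omega Z)$. For every $R\ge2$,
\[
\bigl|\tr(\omega[\ln\tau,P])\bigr|
\le\min\bigl\{c,\ \sqrt{cRs}+cRe^{-R/2}\bigr\}.
\]
\end{lemma}

To meet the condition $[Z,\tau]=0$, we use the entropy of a box whose boundary
layer has been fully dephased. Let
\[
B_n=\{j\in V:|j|\le2rn\},\qquad\Lambda_n=\{j\in V:|j|\le2rn+r\},\qquad
Y_n=\Lambda_n\setminus B_n .
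\]
Let $\Delta_Y$ be the product over $j\in Y$ of the maps
$\omega\mapsto(\omega+Z_j\omega Z_j)/2$, and define
\[
\tau_n=\Delta_{Y_n}(\rho_{\Lambda_n}),\qquad K=\ln\tau_n,\qquad
\Pi_n=\sum_{j\in B_n}s_j(\rho_{B_n}).
\]
The operator $K$ commutes with every $Z_j$ outside $B_n$, and
$\partial_tS(\tau_n)=-\tr(\dot\rho K)$. There are three kinds of contribution.

\begin{enumerate}
\item A noise term with string $P$ contributes its rate times
$D(\tau_n\|P'\tau_nP')\ge0$, where $P'$ is the restriction of $P$ to
$\Lambda_n$. By monotonicity, the dephasing terms in $B_n$ contribute at least
$\gamma\Pi_n$.

\item A Hamiltonian term contributes $ih_P\tr(\rho[K,P])$. This vanishes if $P$
does not meet $\Lambda_n$. It also vanishes if $P$ commutes with every $Z_j$
outside $B_n$. Indeed, if such a $P$ lies inside $\Lambda_n$, the trace equals
$\tr(\tau_n[K,P])=0$. If it does not, it misses $B_n$, so it is a product of
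$Z$'s that commute with $K$.

\item Every remaining $P$ has support $X\subset B_{n+1}$ and anticommutes with
some $Z_j$, $j\in B_{n+1}\setminus B_n$. Put
$\omega=\Delta_{Y_n\setminus X}(\rho_{\Lambda_n\cup X})$, and let $\tau$ be
$\tau_n$ tensored with the fully mixed state on $X\setminus\Lambda_n$. Then
$\tr(\rho[K,P])=\tr(\omega[\ln\tau,P])$ and $[Z_j,\tau]=0$. The state $\tau$ is
a uniform average of conjugates of $\omega$ by Pauli strings on $X$, including
the identity. Hence $\omega\le c\tau$ with $c=4^{(r+1)^d}$.
Lemma~\ref{lem:flux} applies, with $s=s_j(\omega)\le s_j(\rho_{B_{n+1}})$.
\end{enumerate}

The shell $B_{n+1}\setminus B_n$ has at most $Cn^{d-1}$ sites, and monotonicity
gives
\[
\sum_{j\in B_{n+1}\setminus B_n}s_j(\rho_{B_{n+1}})\le\Pi_{n+1}-\Pi_n .
\]
Denote the time average over $[0,t+T]$ by a bar, and write
$\delta_n=\bar\Pi_{n+1}-\bar\Pi_n\ge0$ and $a_n=n^{d-1}\ln(n+1)$. We average the
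entropy balance, using $0\le S(\tau_n)\le Cn^d$, Eq.~\eqref{eq:bounded} and the
Cauchy--Schwarz inequality. With $R=2(d+3)\ln(n+1)$, the two bounds in
Lemma~\ref{lem:flux} give
\begin{align}
\bar\Pi_n&\le C\bigl(n^d/t+a_n\bigr),\label{eq:crude}\\
\bar\Pi_n&\le C\bigl(n^d/t+\sqrt{a_n\delta_n}+n^{-3}\bigr).\label{eq:fine}
\end{align}

\subsection{Summing over shells}

Equation~\eqref{eq:fine} says that entropy cannot cross a shell without more
being produced inside it. The number $a_n$ acts as the conductance of the shell,
and we now add the shells in series. Put
\[
G=\sum_{n=L}^N\frac1{a_n},\qquad e_n=\frac1{a_nG},\qquad
\phi_n=\sum_{k=n}^Ne_k,
\]
so that $\phi_L=1$, $\phi_{N+1}=0$ and $\sum_ne_n^2a_n=1/G$. Multiply
Eq.~\eqref{eq:crude} by $e_n^2$ and Eq.~\eqref{eq:fine} by $2e_n\phi_{n+1}$.
These weights add up to $\phi_n^2-\phi_{n+1}^2$. Summing over $L\le n\le N$, by
parts on the left, gives
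\[
\bar\Pi_L+\sum_n\phi_{n+1}^2\delta_n\le
C\Bigl(\frac{N^d}t+\frac1G\Bigr)+2C\sum_ne_n\phi_{n+1}\sqrt{a_n\delta_n},
\]
where we used $e_n\le1/(G\ln2)$ for the $n^{-3}$ terms. The last term is at most
$\sum_n\phi_{n+1}^2\delta_n+C^2/G$. Therefore $\bar\Pi_L\le C(N^d/t+1/G)$.
Summing Lemma~\ref{lem:cost} over $|j|<L$ with $B=B_L$ gives
$\sum_{|j|<L}A_t(O_j)\le C(L^d/t+\bar\Pi_L)$. This proves
Theorem~\ref{thm:nogo}.

\section{Persistent oscillations in three dimensions}
\label{sec:go}

For $d\ge3$ the series in Eq.~\eqref{eq:main} converges, leaving room for
oscillations on a thin set. We show that they can occur.

\begin{theorem}
\label{thm:go}
Let $d\ge3$ and $\gamma,T,\eta>0$. On $\mathbb Z^d$ there are a bounded,
finite-range, $T$-periodic Hamiltonian, an initial state, and a local observable
$O$ with $\|O\|\le1$, such that under pure dephasing at rate $\gamma$ on every
spin
\[
(-1)^n\av O(nT)\ge1-\eta\qquad\text{for all }n\ge0 .
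\]
\end{theorem}

It is enough to treat $d=3$, since any other spins can be left idle. The
construction is a thin wire along which pulses travel inwards from infinity. The
wire is an excitable medium in the sense of Greenberg and Hastings~\cite{GH}.
The front of a pulse moves at exactly the maximal speed, by the oriented
percolation mechanism of Durrett and Liggett~\cite{DL}, and so keeps time
despite the noise. Far from the origin the pulses are rare, and their frequency
is doubled repeatedly on the way in. The wire can therefore be reset slowly
enough for the waste to diffuse away.

\subsection{Stochastic gates}

We regard $Z$ eigenstates as bits. A \emph{gate} acts on a bounded set of nearby
target and control bits. With a specified probability it applies an involution
to the targets, which may depend on the controls. Otherwise it does nothing. A
\emph{layer} is a set of independent gates with disjoint targets, in which no
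target is also a control.

\begin{lemma}
\label{lem:gates}
For every duration $\tau>0$ there is $p_0(\gamma\tau)\in(0,\frac12)$ with the
following property. Any layer whose probabilities are at most $p_0$ is realised
exactly, on states diagonal in the $Z$ basis, by a bounded finite-range
Hamiltonian pulse of duration $\tau$ in the presence of dephasing.
\end{lemma}

The proof is in Appendix~\ref{app:gates}. It remains to design a classical
periodic sequence of layers.

\subsection{The drive}

Group the spins into cubes of fixed size, which we now call sites. Each site
holds one \emph{reservoir} bit and up to three \emph{cells}. A cell has three
registers of $m$ bits, called its \emph{signal}, \emph{memory} and
\emph{shutter}. Put $\mu=400$. A register is \emph{high} if at least $2\mu$ of
its bits equal 1, and \emph{low} otherwise. A cell is \emph{lit} if its signal
is high and its shutter is low.

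\emph{Geometry.} Cells form \emph{columns}, which are the vertices of a directed
graph. For each $k\ge k_0$ there is a junction column $F_k$ at $x_1=2^k$. Two
directed paths lead from $F_{k+1}$ to $F_k$:
\begin{itemize}
\item a short path with $2^k$ edges, whose $i$th column is at $x_1=2^{k+1}-i$;
\item a long path with $2^{k+1}$ edges, whose $i$th column is at
$x_1=2^{k+1}-\lceil i/2\rceil$.
\end{itemize}
The interior columns of these paths, and $F_k$, have \emph{level} $k$. For such
a column we write $\lambda=2^k$. Its cells lie at $(x_1,y,0)$ with
$y=1,\dots,k+3$. The \emph{inputs} of cell $y$ in column $v$ are the cells
$y\pm1$, where they exist, in the columns $u\to v$.

\emph{Dynamics.} At level $k$ we use the probabilities and time scales
\begin{equation}
(q_1,q_2,q_3)=(\lambda^{-0.90},\lambda^{-0.94},\lambda^{-0.98}),\qquad
(t_1,t_2,t_3)=(\lambda^{0.92},\lambda^{0.96},\lambda^{0.99}).
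\end{equation}
To \emph{write} a value $\beta$ to a bit $x$ means to apply the involution
$(x,z)\mapsto(z\oplus\beta,x\oplus\beta)$, where $z$ is the reservoir bit of the
site. This sets $x=\beta$ if $z=0$.

From now on time is counted in \emph{ticks} of length $T/2$, with tick $t$
ending at time $tT/2$. Tick $t$ has three steps.
\begin{enumerate}
\item Every cell with $y\equiv t\pmod2$ that has a lit input flips each of its
signal bits independently with probability $p$.
\item At each site the following gates act in a fixed order.
\begin{itemize}
\item For each signal bit, with probability $q_1$: write 0.
\item For each memory bit, with probability $q_1$: write 1 if the cell's signal
is high, and otherwise do nothing.
\item For each memory bit, with probability $q_3$: write 0.
\item For each shutter bit, with probability $q_2$: write 1 if the cell's memory
is high, and otherwise write 0.
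\end{itemize}
\item For the even and then the odd bonds in each lattice direction, the two
reservoir bits on each bond are swapped with probability $p$.
\end{enumerate}

Steps 1 and 3 comprise seven layers. Give each a duration $T/16$, and set
$p=p_0(\gamma T/16)$. Choose $m\ge4\mu$ so that a binomial variable with
parameters $m,p$ is below $2\mu$ with probability at most $2^{-17}$. Step 2 has
at most $12m$ layers, which share the remaining time $T/16$. Finally take $k_0$
large. Lemma~\ref{lem:gates} then applies to every layer and gives a
$T$-periodic Hamiltonian. Below, $C$ depends only on $m$ and $p$.

\emph{Schedule.} The \emph{due ticks} of $F_k$ are the multiples of $2^k$. Those
of the $i$th interior column on either path from $F_{k+1}$ are
$i+2^{k+1}\mathbb Z$. The \emph{age} of a column is the time since its latest
due tick. If $v$ is due at $t$, exactly one predecessor of $v$ is due at $t-1$.
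Conversely, every due tick of a predecessor is followed by one of $v$.
Successive due ticks differ by $\lambda$ or $2\lambda$.

We first cut off the wire at a junction $F_{k_1}$ with $k_1>k_0+1$. We replace
this junction by a \emph{source}, whose cells are all lit at ages in $[0,t_1]$
and unlit otherwise. All other bits start at 0 at a sufficiently remote negative
tick. Our estimates will be uniform in $k_1$, and we remove the source at the
end.

\subsection{Propagation of a pulse}

We draw all random choices in advance. Each gate of step 2 has a \emph{clock},
which \emph{rings} in each tick with the stated probability. A reservoir bit is
\emph{marked} once it has been present at a ring, and marks move with the swaps.
Unmarked bits equal 0. A ring is \emph{spoiled} if its reservoir bit is already
marked. Only a spoiled ring can write a wrong value.

A flip with probability $p$ is equivalent to setting the bit to 1 with
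probability $p$, to 0 with probability $p$, and otherwise leaving it unchanged.
We use this representation in step 1. Call a cell \emph{open} at a tick
$t\equiv y\pmod2$ if at least $2\mu$ of its signal bits draw ``set to 1'' and
none of its signal clocks rings. These events are independent, and each fails
with probability at most $\varepsilon=2^{-16}$ for large $k_0$. An open cell
with a lit input has a high signal from step 1 to the end of the tick.

Let $v$ be due at $t$. Tracing due ticks backwards gives a unique \emph{route}
$(v_i,t_0+i)$, $0\le i\le M$, from the source to $(v_M,t_0+M)=(v,t)$. An
\emph{open path of delay $\alpha$} is a sequence of cells $y_i$ in $v_i$, with
$y_i\equiv t_0+i+\alpha\pmod2$ and $|y_{i+1}-y_i|=1$, such that $y_i$ is open at
tick $t_0+i+\alpha$ for all $i\ge1$.

We call $(v,t)$ \emph{regular} if every cell of $v$ has the following
properties, where $W=[t-2\lambda,t+2\lambda]$.
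\begin{itemize}
\item[(R1)] Each $q_i$ clock rings in every subinterval of $W$ of length $t_i$.
\item[(R2)] The $q_2$ clocks ring fewer than $\mu$ times in total in
$[t,t+t_1]$, and the $q_3$ clocks fewer than $\mu$ times in total in
$[t,t+10t_2]$.
\item[(R3)] Fewer than $\mu$ rings at the cell's site are spoiled during $W$.
\item[(R4)] For each memory bit there is an $\alpha\in[0,t_1]$ such that its
$q_1$ clock rings at $t+\alpha$ and an open path of delay $\alpha$ ends at the
cell.
\end{itemize}

\begin{lemma}
\label{lem:prob}
For large $k_0$, a pair $(v,t)$ fails to be regular with probability at most
$C\lambda^{-8}$. For each fixed delay, its route has an open path with
probability at least $1-2^{3-k_0}$.
\end{lemma}

This is proved in Appendix~\ref{app:prob}. The next step is deterministic. Let
$t'$ be the due tick of $v$ following $t$, and call $(v,t)$ \emph{clean} if
\begin{itemize}
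\item[(A)] all shutters of $v$ are low throughout $[t,t+t_1]$, and
\item[(B)] no cell of $v$ is lit at the end of any tick in $[t+2t_2,t')$.
\end{itemize}
The source counts as clean at all its due ticks.

\begin{lemma}
\label{lem:clean}
For large $k_0$, suppose that $(v,t)$ is regular, that the earlier pairs on its
route are clean, and that the predecessors of $v$ are clean at all their due
ticks within $4\lambda$ of $t$. Then $(v,t)$ is clean.
\end{lemma}

\begin{proof}
The scale $t_2$ of a predecessor is at most twice that of $v$. By (B) for the
predecessors, step 1 can act on $v$ during $[t-\lambda,t')$ only at ages below
$4t_2$. In particular, it does not act during $[t-\lambda/2,t)$ or
$[t+4t_2,t')$.

Fix a cell and consider the first of these intervals. By (R1), every signal bit
has been written with 0 after $t_1+1$ ticks. By (R3), the signal has fewer than
$\mu$ ones from then until the end of the interval. No further 1 is written to
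the memory, so it has fewer than $\mu$ ones after another $t_3+1$ ticks. The same
holds for the shutter after another $t_2+1$ ticks. Since
$t_1+t_2+t_3+4<\lambda/2$, the shutter has fewer than $\mu$ ones when tick $t$
begins. By (R2) it gains fewer than $\mu$ more by $t+t_1$. This proves (A).

Now (A) holds along the whole route, and $t_1$ does not decrease upstream. By
induction along an open path of delay $\alpha\in[0,t_1]$, each of its cells is
lit at the corresponding tick. So (R4) implies that 1 is written to every memory
bit during $[t,t+t_1]$. Until $t+10t_2$, such a bit can be 0 afterwards only
because of a spoiled ring or a $q_3$ ring. By (R2) and (R3), fewer than $2\mu$
bits are affected. As $m\ge4\mu$, the memory is high during $(t+t_1,t+10t_2]$.

By (R1) and (R3), the shutter is therefore high during $[t+2t_2,t+10t_2]$. Since
step 1 ceases by $t+4t_2$, the same two properties make the signal low during
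$[t+5t_2,t')$. Together these give (B).
\end{proof}

\subsection{Period doubling}

Fix $n\ge0$. For a column $v$, let $\ell_v$ be four times the largest sum of the
values $\lambda$ along a directed path from $v$ to $F_{k_0}$, ends included.
Then $4\lambda_v\le\ell_v\le C\lambda_v^2$, and $\ell_u\ge\ell_v+4\lambda_v$
whenever $u\to v$. Consider all due pairs $(v,t)$ outside the source with
$|t-2n|\le\ell_v$. There are at most $C\lambda^3$ of them at each level. By
Lemma~\ref{lem:prob} they are all regular, except with probability $C2^{-5k_0}$.
In that case they are all clean, by Lemma~\ref{lem:clean} and induction
downstream from the source.

Now put $\lambda=2^{k_0}$. Number the columns of the last long path
$i=0,\dots,2\lambda-1$, starting with $F_{k_0+1}$ and omitting $F_{k_0}$, and
read the index cyclically. Call a column lit if one of its cells is lit. At most
one lit column $i$ can be followed by $\lambda$ unlit ones. Define
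\begin{equation}
O=\begin{cases}\cos(\pi i/2)&\text{if there is such a column }i,\\
0&\text{otherwise.}\end{cases}
\end{equation}
This is a diagonal observable with finite support.

At tick $2n$, column $i$ has age $2n-i$ modulo $2\lambda$. By (B), only columns
of age below $4t_2<\lambda$ can be lit. By (A), the column of age zero is lit if
its route has an open path of delay zero. It is then the column selected by $O$,
and $O=(-1)^n$. Lemma~\ref{lem:prob} thus gives
\begin{equation}
(-1)^n\av O(nT)\ge1-2\bigl(C2^{-5k_0}+2^{3-k_0}\bigr)\ge1-\eta
\label{eq:final}
\end{equation}
for large $k_0$, uniformly in $n$ and $k_1$.

To remove the source, let $\nu_{k_1}$ be the distribution of all bits at the end
of tick 0. By compactness of the configuration space, a subsequence converges
weakly as $k_1\to\infty$ to a distribution $\nu$. We take the corresponding
diagonal state as the initial state of the uncut system. The expected value of
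$O$ after $2n$ ticks is a function of finitely many initial bits. For large
$k_1$, this function is the same in the cut and uncut systems. Hence
Eq.~\eqref{eq:final} holds for $\nu$ and every $n$, which proves
Theorem~\ref{thm:go}.

\section{Conclusions}

Under dephasing, oscillations produce entropy, and moving that entropy produces
more. In one and two dimensions it cannot escape fast enough, and every local
observable stops oscillating in time average, whatever the bounded local drive.
In higher dimensions the same mechanism destroys bulk and surface order, but a
subharmonic response can survive on a thin defect.

The three-dimensional drive is inhomogeneous and finely tuned, and its initial
state contains pulses at arbitrarily large distances. It shows that the no-go
result cannot be extended to $d=3$. We do not claim that it is a phase stable
under generic perturbations.

Several questions remain. Theorem~\ref{thm:nogo} controls time averages and does
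not exclude increasingly rare revivals. We do not know whether the rates in
Eq.~\eqref{eq:lowd} are optimal, or whether the logarithm in
Eq.~\eqref{eq:capacity} is needed. Finally, thermal baths can extract entropy
and lie outside our argument. In view of Refs.~\cite{LRPM,Machado}, a rigorous
no-go result for them will presumably have to use properties of the particular
drive.

\appendix

\section{The entropy flux}
\label{app:flux}

We prove Lemma~\ref{lem:flux}. Put $\xi=(\omega-Z\omega Z)/2$. Since
$[\ln\tau,P]$ anticommutes with $Z$, we may replace $\omega$ by $\xi$ in the
trace. Work in an eigenbasis of $\tau$, with eigenvalues $w_k$, and put
$u_{kl}=\ln(w_k/w_l)$. The quantity to be bounded is
\begin{equation}
\sum_{k,l}\xi_{lk}P_{kl}u_{kl}.
\label{eq:fluxsum}
\end{equation}

For positive definite $\sigma$ define the Kubo--Mori form
\[
g_\sigma=\int_0^\infty\tr\bigl[\xi(\sigma+x)^{-1}\xi(\sigma+x)^{-1}\bigr]dx
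=\frac{d}{dv}\tr[\xi\ln(\sigma+v\xi)]\Big|_{v=0}.
\]
It decreases when $\sigma$ increases in the operator order, and
$g_{c\sigma}=g_\sigma/c$. Both $\omega$ and $Z\omega Z$ are at most $c\tau$.
Hence so is $\omega_v=(\omega+Z\omega Z)/2+v\xi$ for $|v|\le1$. Using
$Z\xi Z=-\xi$,
\[
s=\tr[\xi(\ln\omega_1-\ln\omega_{-1})]=\int_{-1}^1g_{\omega_v}\,dv
\ge\frac2c\,g_\tau=\frac2c\sum_{k,l}|\xi_{kl}|^2\frac{u_{kl}}{w_k-w_l},
\]
where the ratio is read as $1/w_k$ if $w_k=w_l$.

By the Cauchy--Schwarz inequality, the terms of Eq.~\eqref{eq:fluxsum} with
$|u_{kl}|\le R$ contribute at most
\[
\Bigl(g_\tau R\sum_{k,l}|P_{kl}|^2(w_k+w_l)\Bigr)^{1/2}=\sqrt{2Rg_\tau}
\le\sqrt{cRs}.
\]
For the other terms, note that $\pm\xi\le c\tau/2$. Thus
$\xi=\sqrt\tau E\sqrt\tau$ with $\|E\|\le c/2$, and
\[
|\xi_{lk}u_{kl}|\le(w_k+w_l)\,|E_{lk}|\,|u_{kl}|e^{-|u_{kl}|/2}.
\]
The Cauchy--Schwarz inequality along rows and columns gives
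$\sum_{k,l}(w_k+w_l)|E_{lk}||P_{kl}|\le c$. The function $ue^{-u/2}$ decreases
for $u\ge2$, so the terms with $|u_{kl}|>R$ contribute at most $cRe^{-R/2}$. It
is also bounded by 1, so the whole sum is at most $c$ in absolute value.

\section{Exact stochastic gates under dephasing}
\label{app:gates}

We prove Lemma~\ref{lem:gates}, by a time-dependent version of the single-spin
calculation in Ref.~\cite{LM}. For each gate, each value of its controls, and
each pair $\{z,z'\}$ of target configurations exchanged by the involution,
include the term $\frac12\Omega(t)(|z\rangle\langle z'|+|z'\rangle\langle z|)$
times the projector on those control values.

Starting from a basis state, the controls stay fixed and different gates evolve
independently. The targets of each gate either stay fixed or remain in the span
of one pair. If $z$ and $z'$ differ in $h\ge1$ bits, their coherence decays at
the rate $\Gamma=2\gamma h$. With a suitable orientation, the Bloch vector of the
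pair has $r_x=0$ and obeys
\[
\dot r_y=\Omega r_z-\Gamma r_y,\qquad\dot r_z=-\Omega r_y .
\]
Writing $(r_y,r_z)=\varrho(\sin\theta,\cos\theta)$, we obtain
\[
\dot\theta=\Omega-\Gamma\sin\theta\cos\theta,\qquad
\dot\varrho=-\Gamma\varrho\sin^2\theta .
\]
Prescribe $\theta(t)=\theta_0\sin(\pi t/\tau)$ with $0\le\theta_0\le1$, and use
the first equation to define $\Omega$. Then $|\Omega|\le\pi/\tau+\Gamma$. At time
$\tau$ the state is exactly diagonal, and the exchange has occurred with
probability
\[
\tfrac12\Bigl[1-\exp\Bigl(-\Gamma\int_0^\tau\sin^2\theta\,dt\Bigr)\Bigr].
\]
Let $p_0$ be this value for $h=1$ and $\theta_0=1$. By continuity in $\theta_0$,
any probability in $[0,p_0]$ can be obtained for each $h$. We choose $\theta_0$
separately for each pair so that all pairs of a gate have its prescribed
probability.

\section{Probability estimates}
\label{app:prob}

We prove Lemma~\ref{lem:prob}. A column has $k+3$ cells, and we take a union
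bound over them.

\subsection{Clocks}

Since $q_it_i\ge\lambda^{0.01}$, (R1) fails with probability smaller than any
power of $\lambda^{-1}$. For (R2) the expected numbers of rings in a cell are at
most $C\lambda^{-0.02}$. For independent rings with expected number $e$, the
probability of at least $\mu$ rings is at most $e^\mu$. So (R2) fails for a given
cell with probability at most $C\lambda^{-8}$.

The union bound over cells contributes a factor $k+3$ here. Accordingly, the
bound $C\lambda^{-8}$ in Lemma~\ref{lem:prob} is to be read per cell. This does
not affect its use in Sec.~\ref{sec:go}: a level has at most $3\lambda$ columns,
each with at most $C\lambda$ due ticks in the relevant interval, so the count
$C\lambda^3$ used there already covers the $k+3$ cells of every pair.

\subsection{Open paths}

We use the standard contour argument for oriented percolation~\cite{Durrett}.
Fix a route and a delay. Represent cell $y$ of $v_i$ by the point $(y,i)$,
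keeping only the points of the parity used by the paths. Call a point
\emph{reached} if an open path from row 0 ends there; the points of row 0 are
reached by definition. Attach to each point the diamond $|y'-y|+|i'-i|\le1$. Let
$U$ be the union of the diamonds of the reached points and of all points of this
parity with $i\le0$.

Suppose that no point of row $M$ is reached. The upper boundary of $U$ in the
half-plane $y\ge1$ is a path of diamond edges, none repeated, from the line $y=1$
to $y=+\infty$. Each edge changes $y$ by $\pm1$, and an edge that increases $y$
has $U$ below it. Let the path start in a row of level $k$. Its first $k$ edges
stay in $y\le k+1$ and in rows of level at least $k-1$, so they do not meet the
far side of the wire. At least $k/2$ of them increase $y$.

Above each such edge is an unreached successor of a reached point, which is
therefore not open. A point lies above at most two edges. Thus the first $k$
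edges specify at least $k/4$ points that are not open. There are at most
$2^{k+2}$ starting rows of level $k$ and at most $4^k$ choices of edges. The
probability of having no open path is therefore at most
\[
\sum_{k\ge k_0}2^{k+2}4^k\varepsilon^{k/4}=2^{3-k_0}.
\]

Next fix a point in row $M$, of level $k$. By the bound just proved, with
probability at least $1/2$ some point of row $\max(M-k-4,0)$ is reached. The
remaining rows have width $k+3$ or $k+4$. A reached point can be joined to the
target by a path of at most $k+4$ steps, moving towards the target and then
alternating next to it. The points on this path are independent of the earlier
rows. So the target is reached with probability at least
$\frac12(1-\varepsilon)^{k+4}\ge\frac14\lambda^{-0.01}$.

For a given cell, at least $t_1/2-1$ delays in $[0,t_1]$ have the right parity.
Different delays use disjoint random choices, and the memory clocks are
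independent of openness. Hence (R4) fails for a given memory bit with probability
at most
\[
\bigl(1-\tfrac14q_1\lambda^{-0.01}\bigr)^{t_1/2-1}\le\exp(-\lambda^{0.01}/10).
\]

\subsection{The reservoir}

Traced backwards through the swaps, a reservoir bit performs a random walk
independent of the clocks. Its three coordinates are independent, and each moves
by at most 2 per tick. After $s$ ticks, each coordinate takes any given value
with probability at most $C(1+s)^{-1/2}$. To see this, regard each swap attempt
as choosing, with probability $2p$, a uniformly random end of the current bond.
Condition on which attempts make this choice. At each alternation between even
and odd bonds, the midpoint of the bond takes a simple random walk step. The
number of alternations dominates a binomial variable with parameters $s,4p^2$,
which gives the bound.

Let $p_s(x,x')$ be the transition probability of this walk, and $q(x')$ the sum
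of the clock probabilities at $x'$. The sum of $q$ over a plane of fixed $x_1'$
is at most $C(x_1')^{-0.8}$ for $x_1'\ge1$, and zero otherwise. Let $x$ be the
site of a cell of level $k$. For $s\le\lambda/4$ the walk has
$x_1'\ge\lambda/2$. For larger $s$ we treat $x_1'\le\sqrt s$ and $x_1'>\sqrt s$
separately, and find that the plane sum has mean at most $Cs^{-0.4}$. The two
transverse coordinates supply a factor $C/(1+s)$. Therefore
\begin{equation}
\sum_{s\ge0}\sum_{x'}p_s(x,x')q(x')
\le C\sum_{s\le\lambda/4}\frac{\lambda^{-0.8}}{1+s}
+C\sum_{s>\lambda/4}s^{-1.4}\le C\lambda^{-0.4}.
\label{eq:green}
\end{equation}
This is the step that needs three dimensions.

Consider the rings at $x$ during $W$. Their expected number is at most
$C\lambda^{0.1}$, so the probability of more than $\lambda^{0.2}$ rings is
smaller than any power of $\lambda^{-1}$. Call one of these rings
\emph{crowded} if another precedes it by at most $\lambda^{1/2}$ ticks. If 200
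are crowded, there are 100 disjoint pairs of rings this close together. This has
probability at most $(C\lambda^{3/2}\lambda^{-1.8})^{100}\le C\lambda^{-30}$.

Condition on the rings at $x$ during $W$, with at most $\lambda^{0.2}$ rings and
fewer than 200 crowded ones. By Eq.~\eqref{eq:green}, and the return bound
$p_s(x,x)\le C(1+s)^{-3/2}$ for the conditioned rings, each uncrowded ring is
spoiled with probability at most
\[
C\lambda^{-0.4}+C\lambda^{0.2}\lambda^{-3/4}\le C\lambda^{-0.4}.
\]

These events are negatively correlated, as in the symmetric exclusion
process~\cite{Liggett}. To verify this, let $\zeta_{x'}$ indicate a mark at $x'$.
Add one auxiliary variable, initially 1, for each conditioned ring. At that ring
swap it with $\zeta_x$. This marks the reservoir bit and records whether the ring
was spoiled. For all finite sets $I$ of variables we claim
\[
\mathbb E\prod_{a\in I}\zeta_a\le\prod_{a\in I}\mathbb E\,\zeta_a .
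\]
This holds initially. By linearity it is preserved when one variable is set to 1
with an independent probability, and by an independent random swap that involves
at most one member of $I$. A swap of two members of $I$ leaves the left side
unchanged. It preserves the sum of their means and does not increase their
distance, so it cannot decrease the right side. These operations generate the
whole evolution of the marks, which proves the claim.

Consequently 200 uncrowded rings are spoiled with probability at most
$(C\lambda^{0.2}\lambda^{-0.4})^{200}\le C\lambda^{-40}$. Hence (R3) fails for a
given cell with probability at most $C\lambda^{-30}$, completing the proof.

\end{document}
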